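\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short disproof of the near-quadratic Elekes--R\'onyai conjecture]{A short disproof of the near-quadratic Elekes--R\'onyai expander conjecture over \texorpdfstring{$\mathbb R$}{R}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, for arbitrarily large finite sets $A\subset\mathbb R$, the nonspecial polynomial $(x-y)^2+x$ takes at most $|A|^{2-1/500}$ values on $A\times A$. The earlier disproofs of the near-quadratic Elekes--R\'onyai conjecture, by Pohoata and by Liu, quote the existence of class field towers with many completely split primes. Here the required fields are built directly, one square root at a time. Beyond basic number theory and group cohomology, the only result quoted is the Hasse principle for the Brauer group of $\mathbb Q$.
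\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Call $f\in\mathbb R[x,y]$ \emph{additive} or \emph{multiplicative} if, respectively,
\[
f(x,y)=h(u(x)+v(y))
\quad\text{or}\quad
f(x,y)=h(u(x)v(y))
\]
for some real polynomials $h,u,v$ in one variable. By a theorem of Elekes and R\'onyai \cite{ER00}, for every other $f$ the size of $f(A,A)$ is superlinear in $|A|$. Raz--Sharir--Solymosi \cite{RSS16} obtained the exponent $4/3$, and Solymosi--Zahl \cite{SZ24} raised it to $3/2$. The following much stronger prediction goes back to Elekes \cite{Ele99}; see also \cite{MRNWdZ20}.

\begin{conj}\label{conj:ernqe}
If $f\in\mathbb R[x,y]$ is neither additive nor multiplicative and $\epsilon>0$, then $|f(A,A)|\gg_{f,\epsilon}|A|^{2-\epsilon}$ for finite sets $A\subset\mathbb R$.
\end{conj}

Pohoata \cite{Poh26} and, independently, Liu \cite{Liu26} refuted this by finding such an $f$ and arbitrarily large sets with $|f(A,A)|\leq|A|^{2-c}$, for some fixed $c>0$. We give a simpler proof of their result, which also yields a value of $c$.

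\begin{thm}\label{thm:main}
The polynomial $f(x,y)=(x-y)^2+x$ is neither additive nor multiplicative, and there are arbitrarily large finite sets $A\subset\mathbb R$ with
\[
|f(A,A)|\leq|A|^{2-1/500}.
\]
\end{thm}

The source of the saving is the one found in \cite{Liu26,Poh26}. If $x,y$ are integers of a number field and $M$ is a positive integer, then
\begin{equation}\label{eq:scaling}
M^2f(x/M,y/M)=(x-y)^2+Mx
\end{equation}
is a square modulo every prime ideal dividing $M$. One therefore needs fields of large degree and small discriminant in which a fixed $M$ has many prime factors.

Producing these fields is the hard part, and both papers quote it: Liu from OpenAI \cite{OAI26}, and Pohoata from Hajir--Maire--Ramakrishna \cite{HMR21}. Those constructions start from the Galois group of a maximal pro-$p$ extension with restricted ramification. They bound its number of relations by Shafarevich's theorem, select primes by Chebotarev's theorem, kill the corresponding Frobenius elements, and apply the Golod--Shafarevich criterion to the quotient.

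We replace this by an induction on finite extensions. The integer $M$ is just the product of the first $10^5$ odd primes. A dimension count shows that each of our fields contains a nonsquare which is a square at all places above $2M$ and $\infty$ and has even valuation elsewhere, and we adjoin its square root. No profinite groups, relation-rank theorem or density theorem are needed. The counting is shorter too: one reduction modulo $2M^2$ does the work of the two packing estimates in \cite{Liu26,Poh26}, and no upper bound for $|A|$ is required. Two classical ingredients remain. One is the Golod--Shafarevich inequality for finite groups, whose short proof we include. The other is the Hasse principle, our only use of class field theory.

\begin{rem}
Several further ideas are borrowed. The polynomial $f$ appears in \cite{MRNWdZ20}. Controlling about $\ell^2$ primes at the price of $\ell$ ramified ones is the strategy of \cite{OAI26}. Asking only for bounded local degrees, and reading them off from a multiquadratic field, follows Sawin's work on unit distances \cite{Saw26}, which credits the former device also to Hajir--Maire--Ramakrishna. Sawin obtains fields like those of Proposition~\ref{prop:tower} from the relation-rank theorem, so their existence is not new. Our inductive step adapts the Scholz--Reichardt method \cite[Chapter~2]{Ser92}, which also underlies that theorem. Boxes of algebraic integers are used as in \cite{ABG+26,BSSZ26}.
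\end{rem}

\section{Two facts about second cohomology}\label{sec:preliminaries}

This section fixes notation and records the two classical ingredients.

For a number field $L$, write $\mathcal O_L$ for its ring of integers and $\Delta_L$ for the absolute value of its discriminant. If $L/\mathbb Q$ is Galois with group $G$, we choose one place of $L$ above each place $v$ of $\mathbb Q$, and denote its completion by $L_v$ and its decomposition group by $G_v$.

\begin{thm}[Albert--Brauer--Hasse--Noether; see {\cite[Chapter~VII, \S9]{CF67}}]\label{thm:hasse}
For a finite Galois extension $L/\mathbb Q$ with group $G$, the natural map
\[
H^2(G,L^\times)\longrightarrow\prod_v H^2(G_v,L_v^\times)
\]
is injective, where $v$ runs over all places of $\mathbb Q$.
\end{thm}

Next is the inequality of Golod and Shafarevich \cite{GS64}, in the form due to Gasch\"utz and Vinberg. The proof is the standard one; compare \cite[Chapter~IX]{CF67}.

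\begin{lem}\label{lem:gs}
Let $G$ be a finite $2$-group and $h_i=\dim H^i(G,\mathbb F_2)$. If $h_1\geq3$, then $h_2>h_1^2/4$.
\end{lem}

\begin{proof}
The ring $R=\mathbb F_2[G]$ is local, and its maximal ideal is the augmentation ideal $I$. The minimal free resolution of $\mathbb F_2$ has ranks $h_i$, so there is an exact sequence $R^{h_2}\to R^{h_1}\to I\to0$ whose first map has entries in $I$. For $n\geq1$ it induces an exact sequence
\[
(R/I^{n-1})^{h_2}\longrightarrow(R/I^n)^{h_1}\longrightarrow I/I^{n+1}\longrightarrow0.
\]
Thus the bounded sequence $a_n=\dim R/I^n$, which starts with $a_0=0$ and $a_1=1$, satisfies $a_{n+1}-h_1a_n+h_2a_{n-1}\geq1$. It follows that $(1-h_1z+h_2z^2)\sum_n a_nz^n>0$ for $0<z<1$. Now take $z=2/h_1$.
\end{proof}

\section{The polynomial is not of special form}\label{sec:non-special}

From now on $f(x,y)=(x-y)^2+x$. Restricting to the diagonal excludes both special forms at once.

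\begin{lem}\label{lem:non-special}
The polynomial $f$ is neither additive nor multiplicative.
\end{lem}

\begin{proof}
Suppose $f=h(w)$, where $w=u(x)+v(y)$ or $w=u(x)v(y)$. Since $h(w(x,x))=f(x,x)=x$, both $h$ and $w(x,x)$ have degree $1$. In the multiplicative case this forces $u$ or $v$ to be constant. So in both cases $h(w)$ has no $xy$ term, whereas $f$ contains $-2xy$.
\end{proof}

\section{The square-residue count}\label{sec:sieve}

All the counting that we need is contained in one lemma.

\begin{lem}\label{lem:count}
Let $L\subset\mathbb R$ be a totally real number field of degree $d$, and let $M$ be an odd positive integer divisible by at least $m$ distinct prime ideals of $\mathcal O_L$. Then there is a finite set $A\subset L$ with
\[
|A|\geq M^d/\sqrt{\Delta_L}
\qquad\text{and}\qquad
|f(A,A)|\leq(2/3)^m(2M^2)^d.
\]
\end{lem}

\begin{proof}
The $d$ real embeddings make $\mathcal O_L$ a lattice of covolume $\sqrt{\Delta_L}$ in $\mathbb R^d$. A random translate of $[0,M)^d$ therefore contains $M^d/\sqrt{\Delta_L}$ lattice points on average. Let $P\subset\mathcal O_L$ be the set of lattice points in a translate containing at least this many, and put $A=M^{-1}P$. By \eqref{eq:scaling}, the set $f(A,A)$ has the same size as
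\[
Z=\{(x-y)^2+Mx\mid x,y\in P\}.
\]

In each embedding, each of the terms $(x-y)^2$ and $Mx$ stays in a half-open interval of length $M^2$. So for $z,z'\in Z$, all conjugates of $(z-z')/(2M^2)$ have absolute value less than $1$. An algebraic integer with this property has norm $0$ and hence vanishes. Thus $Z$ injects into $\mathcal O_L/2M^2\mathcal O_L$, a ring with $(2M^2)^d$ elements.

By the Chinese remainder theorem this ring maps onto $\prod_{\mathfrak q\mid M}\mathcal O_L/\mathfrak q$, with fibres of equal size. Every element of $Z$ maps to a square in each factor. The squares make up at most $2/3$ of a finite field of odd order, and the bound follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof-main}

It remains to construct fields to which Lemma~\ref{lem:count} applies. Put
\[
\ell=10^3,\qquad t=10^5.
\]
Let $S$ consist of the first $\ell$ primes and $T$ of the first $t$ odd primes, and let $M=\prod_{q\in T}q$. Chebyshev's elementary bound $\pi(2^k)\geq2^k/k-1$ shows that the primes in $S$ are less than $2^{14}$ and those in $T$ are less than $2^{22}$.

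\begin{prop}\label{prop:tower}
There are totally real number fields $L$ of arbitrarily large degree $d$ such that $\Delta_L\leq2^{8\ell d}$ and at least $td/4$ prime ideals of $\mathcal O_L$ divide $M$.
\end{prop}

\begin{proof}
Let $F=\mathbb Q(\sqrt p\mid p\in S)$ and $\Sigma=T\cup\{2,\infty\}$, so that $S\subset\Sigma$. Call a field $L\supseteq F$ \emph{admissible} if it is Galois of $2$-power degree over $\mathbb Q$, it is unramified over $F$, and all places of $F$ above $\Sigma$ split completely in it.

Let $L$ be admissible of degree $d$. Then $L/\mathbb Q$ is unramified outside $S$, and $L_v=\mathbb Q_v(\sqrt p\mid p\in S)$ for $v\in\Sigma$. Since $\mathbb Q_2$ has $8$ square classes and $\mathbb Q_q$ has $4$ for odd $q$,
\begin{equation}\label{eq:local}
L_\infty=\mathbb R,\qquad[L_2:\mathbb Q_2]\leq8,\qquad[L_q:\mathbb Q_q]\leq4\quad(q\in T).
\end{equation}
So $L$ is totally real, with at least $d/4$ primes above each $q\in T$. The algebraic integers $\sqrt e$, where $e$ runs over the positive divisors of $\prod_{p\in S}p$, form a basis of $F$ in which the trace form is diagonal with entries $2^\ell e$. As $L/F$ is unramified, we get
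\[
\Delta_L^{1/d}=\Delta_F^{1/2^\ell}\leq\prod_{p\in S}2\sqrt p\leq2^{8\ell}.
\]
Thus every admissible field has the stated properties. Since $F$ is admissible, it suffices to show that every admissible $L$ has an admissible quadratic extension. Write $G=\Gal(L/\mathbb Q)$.

\smallskip
\emph{Step 1: many classes of $H^2(G,\{\pm1\})$ vanish in $H^2(G,L^\times)$.}
The group $G$ maps onto $\Gal(F/\mathbb Q)\cong(\mathbb Z/2)^\ell$, so Lemma~\ref{lem:gs} gives $\dim H^2(G,\{\pm1\})>\ell^2/4$. For $p\in S$ we have $G_p\cong(\mathbb Z/2)^k$ with $k\leq3$, and so $\dim H^2(G_p,\{\pm1\})=k(k+1)/2\leq6$. Hence the classes that restrict trivially to $G_p$ for all $p\in S$ form a subspace $W$ with
\[
\dim W>\ell^2/4-6\ell.
\]
A class in $W$ vanishes in $H^2(G_v,L_v^\times)$ for every $v$. For $v\in S$ this holds by definition, and $G_\infty$ is trivial. For any other $v$, the extension $L_v/\mathbb Q_v$ is unramified, so it is cyclic and every unit is a norm \cite[V.1.2]{Neu99}. The class then factors through $H^2(G_v,\mathcal O_{L_v}^\times)\cong\mathbb Z_v^\times/N(\mathcal O_{L_v}^\times)$, which is trivial. By Theorem~\ref{thm:hasse}, all of $W$ vanishes in $H^2(G,L^\times)$.

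\smallskip
\emph{Step 2: many square classes are Galois invariant.}
Let $V\subset L^\times/L^{\times2}$ be the group of $G$-invariant classes having even valuation at every prime not above $S$. We claim that $|V|\geq|W|$.

Represent a class in $W$ by a cocycle $c$ with values $\pm1$. By Step~1, there are $b_g\in L^\times$ with $c(g,h)=b_g\,g(b_h)/b_{gh}$. Squaring shows that $g\mapsto b_g^2$ is a $1$-cocycle, so Hilbert's Theorem~90 gives $a\in L^\times$ with
\begin{equation}\label{eq:h90}
g(a)/a=b_g^2\qquad(g\in G).
\end{equation}
The square class of $a$ is thus invariant. In particular, its valuations at the primes above a given rational prime $p$ all have the same parity. Multiply $a$ by the finitely many $p\notin S$ for which this parity is odd. This preserves \eqref{eq:h90}, and it puts the class of $a$ in $V$ because these $p$ are unramified.

The square class of $a$ determines the class of $c$. Indeed, \eqref{eq:h90} determines the $b_g$ up to sign, and changing signs alters $c$ by a coboundary in $\{\pm1\}$. Replacing $a$ by $az^2$ multiplies $b_g$ by $g(z)/z$, which leaves $c$ unchanged. Distinct classes in $W$ therefore give distinct elements of $V$, proving the claim.

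\smallskip
\emph{Step 3: adjoining a square root.}
The $\mathbb F_2$-dimension of $L_v^\times/L_v^{\times2}$ is $1$ for $v=\infty$, is $2$ for $v\in T$, and is $[L_2:\mathbb Q_2]+2\leq10$ for $v=2$, by \eqref{eq:local} and \cite[II.5.8]{Neu99}. Since
\begin{equation}\label{eq:room}
\ell^2/4-6\ell=244000>200011=2t+11,
\end{equation}
the homomorphism $V\to\prod_{v\in\Sigma}L_v^\times/L_v^{\times2}$ kills the class of some nonsquare $a\in L^\times$.

This class is invariant, so $L(\sqrt a)$ is Galois over $\mathbb Q$, of degree $2d$. The element $a$ is a square at one place above each $v\in\Sigma$, hence by invariance at all of them. These places therefore split in $L(\sqrt a)$. Every other place has odd residue characteristic and $a$ has even valuation there, so it is unramified in $L(\sqrt a)$. Thus $L(\sqrt a)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:non-special}. For the second, take $L\subset\mathbb R$ of degree $d$ from Proposition~\ref{prop:tower}, and put $n=(M/2^{4000})^d$. Lemma~\ref{lem:count} with $m=25000d$ gives a set $A\subset\mathbb R$ with $|A|\geq n$ and, as $(2/3)^2<1/2$,
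\[
|f(A,A)|\leq2^{-12500d}(2M^2)^d=2^{-4499d}n^2.
\]
From $M<2^{22t}$ we get $n^{1/500}<2^{4400d}$. Therefore
\[
|f(A,A)|\leq n^{2-1/500}\leq|A|^{2-1/500}.
\]
Finally $M>2^t>2^{4000}$, so $|A|\geq n\to\infty$ as $d\to\infty$.
\end{proof}

\begin{rem}
The numerical values are chosen for easy checking, and $1/500$ is not optimized. The argument needs $t$ to be a sufficiently large multiple of $\ell\log\ell$, so that the square residues outweigh the discriminant. It also needs $t$ to be at most about $\ell^2/8$, for the dimension count \eqref{eq:room}. Every large $\ell$ leaves room for such a $t$.
\end{rem}

\end{document}
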